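\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{Span}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gf}{\mathfrak f}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\gk}{\mathfrak k}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\Rp}{R_{\gn}^+}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm U}
\newcommand{\HCF}{\mathrm{HCF}_{\mathrm U}}
\newcommand{\ov}{\overline}

\title[Hermitian curvature flow on C-spaces]{The Hermitian curvature flow on C-spaces over arbitrary flag manifolds}
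\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Ustinovskiy's Hermitian curvature flow on an arbitrary C-space, dropping the assumption of Panelli and Podest\`a that the base of the Tits fibration be Hermitian symmetric. Every solution becomes singular in finite time. For invariant metrics that are also preserved by the structure torus, the singularity is of Type~I, the metric has a limit at the singular time, and the manifold converges in the Gromov--Hausdorff sense to a homogeneous Finsler space. Static metrics of this kind always exist, and they are unique exactly when the base is symmetric. In general the kernel of the limit metric is not integrable and the limit space is not Riemannian.
\end{abstract}

\maketitle

\section{Introduction}

The Hermitian curvature flows of Streets and Tian \cite{ST} extend the K\"ahler--Ricci flow to Hermitian metrics. They are driven by the second Ricci tensor of the Chern connection, corrected by a quadratic expression in the torsion. Ustinovskiy \cite{U} found a correction for which Griffiths non-negativity is preserved, and we denote the resulting flow by $\HCF$. Further preserved curvature conditions are given in \cite{U3}. In \cite{U2} he showed that, on a complex homogeneous manifold, the metrics induced from the Lie algebra evolve by a quadratic ODE, and that the one induced by the Killing form is static. Stanfield \cite{S} proved that this static metric is unstable on $\mathrm{SL}(\nu,\mathbb C)$ for $\nu\geq3$.

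A C-space is a compact simply connected complex manifold $M=G/L$ which is homogeneous under a compact semisimple group $G$. It is a principal bundle over a flag manifold $N$, with a complex torus $F$ as structure group. Panelli and Podest\`a \cite{PP} solved the $\HCF$ for $G$-invariant metrics when $N$ is a product of irreducible Hermitian symmetric spaces, none of which is a projective line or a quadric. In that case the metric on $N$ is an affine function of time. They proved that the solution tends in finite time to a degenerate form with integrable kernel, and that $M$ converges to a Riemannian homogeneous space if the leaves are closed. They also proved that the invariant static metric is unique up to scale, and that the normalized flow tends to it when the whole base collapses. The Hermitian geometry of general C-spaces, including the Chern--Ricci and pluriclosed flows, is developed by Lauret in \cite{La}, but we know of no extension of the results of \cite{PP} to other bases.

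Here we treat all C-spaces. We first show that the existence time is finite for every initial Hermitian metric, invariant or not. We then consider the metrics invariant under $G\times F$, which we call \emph{adapted}. This is the class studied in \cite{La}. It contains every $G$-invariant metric in many cases, among them all flag manifolds and all the spaces of \cite{PP}. The flow on the base is now a coupled nonlinear system, which we control without solving it. We prove that the singularity is of Type~I, as B\"ohm \cite{B} did for homogeneous Ricci flows, and that the metric converges at the singular time. On $N$, the kernel of the limit generates under brackets the vertical distribution of a holomorphic fibration. The manifold $M$ always has a Gromov--Hausdorff limit, namely a torus bundle over a smaller flag manifold with an invariant Finsler metric. Finally, the adapted static metrics on $M$ correspond bijectively to the invariant static metrics on $N$.

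The theorem of \cite{PP} does not extend word for word. Uniqueness of the static metric fails over every non-symmetric base. Moreover, each of the following happens for an open set of initial metrics: the base collapses completely but the normalized flow does not converge; the kernel of the limit is not integrable; the limit space is not Riemannian. For invariant metrics that are not adapted we prove less, namely that the existence time is finite and that the eigenvalues of the metric converge.

Section 2 recalls C-spaces and the flow. Section 3 derives the flow equations by means of the Nomizu operator, following the method of \cite{PP}. Section 4 contains the analysis, whose outcome is stated in Theorems \ref{Main} and \ref{GH}, and the examples.

\subsection*{Notation} The Lie algebra of a Lie group is written with the corresponding gothic letter, a superscript $c$ means complexification, and $\kappa$ is the Killing form of $\gg$. The letter $C$ denotes positive constants independent of time.

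\section{Preliminaries}

Let $M=G/L$ be a C-space of complex dimension $m>0$, with $G$ connected and with complex structure $J$. By the structure theory of Wang and Tits (see \cite{W,La}), there is a subgroup $K$, the centralizer of a torus, such that $[K,K]\subseteq L\subseteq K$ and the Tits fibration $M\to N:=G/K$ is holomorphic, with fibre the complex torus $F=K/L$. We allow $F$ to be trivial, and we put $n:=\dim_{\mathbb C}N>0$. There are $\kappa$-orthogonal decompositions
\[
\gg=\gl\oplus\gm,\qquad \gm=\gf\oplus\gn,\qquad \gk=\gl\oplus\gf,
\]
with $\gf$ central in $\gk$. On $\gm\cong T_oM$ the tensor $J$ preserves $\gf$ and $\gn$ and commutes with $\Ad(K)$. In particular $F$ acts holomorphically on $M$ from the right. We write $\gm^c=\gm^{10}\oplus\gm^{01}$, and for $X\in\gg^c$ we denote by $X^{10}$ its component in $\gm^{10}$.

A $G$-invariant Hermitian metric $h$ is \emph{adapted} if it is $F$-invariant, that is, if it is $\Ad(K)$-invariant on $\gm$. Equivalently, $h(\gf,\gn)=0$ and $h=(h^N,h^F)$, where $h^N$ is an invariant Hermitian metric on $N$ and $h^F$ is any Hermitian product on $\gf$.

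\begin{remark}\label{Schur}
The irreducible $K$-submodules of $\gn^{10}$ remain irreducible under $L$. If they are non-trivial and pairwise inequivalent as $L$-modules, then every $G$-invariant Hermitian metric is adapted, by Schur's lemma. This is so when $L=K$. It is also so when $N$ is a product of irreducible Hermitian symmetric spaces of dimension at least two, quadrics included.
\end{remark}

Let $\nabla$ be the Chern connection of a Hermitian metric $h$, with torsion $\tau$ and curvature $\Omega$. For a unitary frame $\{e_A\}$ and a vector $X$ of type $(1,0)$ put
\[
S(X,\ov X)=\sum_A h(\Omega(e_A,\ov e_A)X,\ov X),\qquad
Q(X,\ov X)=\frac12\sum_{A,B}|h(\tau(e_A,e_B),\ov X)|^2 .
\]
The $\HCF$ is the equation
\begin{equation}\label{flow}
h'=-S-Q ,
\end{equation}
and $h$ is \emph{static} if $S+Q=\lambda h$ for a constant $\lambda$. By \cite{ST}, each initial metric determines a unique solution on a maximal interval $[0,T)$. By uniqueness, invariant metrics stay invariant and adapted metrics stay adapted.

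\section{The computation of the tensors}

Fix a maximal abelian subalgebra $\ga$ of $\gk$, so that $\ga=(\ga\cap\gl)\oplus\gf$. Let $R$ and $R_\gk$ be the root systems of $\gg^c$ and $\gk^c$. We can choose positive roots $R^+$, with simple roots $\Pi$, so that $\Pi_\gk:=\Pi\cap R_\gk$ generates $R_\gk$ and
\[
\gn^{10}=\bigoplus_{\alpha\in\Rp}\gg_\alpha,\qquad \Rp:=R^+\setminus R_\gk .
\]
Choose root vectors with $\ov E_\alpha=-E_{-\alpha}$ and $\kappa(E_\alpha,E_{-\alpha})=1$. Write $[E_\alpha,E_{-\alpha}]=H_\alpha$, $(\alpha,\beta)=\beta(H_\alpha)$ and $[E_\alpha,E_\beta]=N_{\alpha,\beta}E_{\alpha+\beta}$. The constants $N_{\alpha,\beta}$ are real and satisfy (see \cite[Ch.~III, \S5]{H})
\begin{equation}\label{N}
\begin{gathered}
N_{-\alpha,-\beta}=-N_{\alpha,\beta},\qquad N_{\alpha,\beta}=N_{\beta,\gamma}=N_{\gamma,\alpha}\ \text{ if }\alpha+\beta+\gamma=0,\\
N_{-\alpha,\beta}^2-N_{\alpha,\beta}^2=(\alpha,\beta)\ \text{ if }\beta\neq\pm\alpha .
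\end{gathered}
\end{equation}
Unless otherwise stated, root indices now run over $\Rp$. Sums over two indices are over ordered pairs, and terms containing a vanishing $N_{\alpha,\gamma}$ are omitted.

Let $h$ be adapted. The $E_\alpha$ are mutually orthogonal, and we set
\[
h_\alpha:=h(E_\alpha,\ov E_\alpha),\qquad x_\alpha:=1/h_\alpha,\qquad u_\alpha:=H_\alpha^{10}\in\gf^{10}.
\]
By $\Ad(K)$-invariance, $x_\alpha=x_\beta$ whenever $\alpha-\beta\in R_\gk$. When $\alpha+\gamma$ is a root we also set
\[
\delta_{\alpha\gamma}:=h_\alpha+h_\gamma-h_{\alpha+\gamma},\qquad
D_{\alpha\gamma}:=x_\alpha x_\gamma-x_{\alpha+\gamma}(x_\alpha+x_\gamma)=-x_\alpha x_\gamma x_{\alpha+\gamma}\,\delta_{\alpha\gamma}.
\]

The connection $\nabla$ is encoded by its Nomizu operator $\Lambda:\gm\to\mathrm{End}(\gm)$, through the formulas (see \cite[Ch.~X]{KN})
\begin{equation}\label{KN}
\begin{aligned}
\tau(X,Y)&=\Lambda(X)Y-\Lambda(Y)X-[X,Y]_\gm,\\
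\Omega(X,Y)&=[\Lambda(X),\Lambda(Y)]-\Lambda([X,Y]_\gm)-\ad([X,Y]_\gl).
\end{aligned}
\end{equation}
The first lemma extends \cite[Lemma 3.1]{PP}; compare also \cite{La}.

\begin{lemma}\label{Lambda}
We have $\Lambda(v)=\ad(v)$ for $v\in\gf^c$. On $\gm^{10}$, the only non-zero values of $\Lambda(\ov E_\alpha)$ and $\Lambda(E_\alpha)$ on root vectors and on $w\in\gf^{10}$ are
\begin{align*}
\Lambda(\ov E_\alpha)E_\alpha&=u_\alpha,&
\Lambda(\ov E_\alpha)E_{\alpha+\gamma}&=-N_{\alpha,\gamma}E_\gamma,\\
\Lambda(E_\alpha)w&=-x_\alpha h(w,\ov u_\alpha)E_\alpha,&
\Lambda(E_\alpha)E_\gamma&=N_{\alpha,\gamma}h_\gamma x_{\alpha+\gamma}E_{\alpha+\gamma}.
\end{align*}
\end{lemma}

\begin{proof}
The operators $\Lambda(X)$ preserve types and $\tau$ has no $(1,1)$ part. Hence $\Lambda(\ov A)B=[\ov A,B]^{10}$ for $A,B\in\gm^{10}$. Since $N_{-\alpha,\alpha+\gamma}=N_{\alpha,\gamma}$ by \eqref{N}, this gives $\Lambda(\ov E_\alpha)$. As $\nabla h=0$, the operator $-\Lambda(A)$ is the adjoint of $\Lambda(\ov A)$ on $\gm^{10}$, which gives $\Lambda(E_\alpha)$. The same two rules give $\Lambda(v)=\ad(v)$, because $\ad(v)$ preserves types and is skew for $h$.
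\end{proof}

\begin{lemma}\label{Tor}
For $w\in\gf^{10}$, $v\in\gf^c$ and $X\in\gm^{10}$ we have
\begin{itemize}
\item[a)] $\tau(E_\alpha,E_\gamma)=N_{\alpha,\gamma}\delta_{\alpha\gamma}x_{\alpha+\gamma}E_{\alpha+\gamma}$, $\ \tau(w,E_\alpha)=x_\alpha h(w,\ov u_\alpha)E_\alpha$ and $\tau(\gf,\gf)=0$;
\item[b)] $\Omega(v,\cdot)=0$;
\item[c)] $h(\Omega(E_\alpha,\ov E_\alpha)X,\ov X)=|\Lambda(E_\alpha)X|^2-|\Lambda(\ov E_\alpha)X|^2+h([H_\alpha,X],\ov X)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) follows by substituting Lemma \ref{Lambda} in \eqref{KN}. For b), we have $\Omega(v,Y)=[\ad(v),\Lambda(Y)]-\Lambda([v,Y])$, which vanishes because $\Lambda$ is $\Ad(K)$-equivariant. For c), the relation $[E_\alpha,\ov E_\alpha]=-H_\alpha$ gives $\Omega(E_\alpha,\ov E_\alpha)=[\Lambda(E_\alpha),\Lambda(\ov E_\alpha)]+\ad(H_\alpha)$, and we take adjoints.
\end{proof}

We introduce the constants
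\[
r_\beta:=\sum_\alpha(\alpha,\beta),\qquad c_\beta:=(\beta,\beta)+\sum_{\alpha:\ \beta-\alpha\in R_\gk}N_{-\alpha,\beta}^2>0 .
\]
Note that $r_\beta$ depends linearly on $\beta$. We denote by $P$ the inverse of $h^F$, a Hermitian form on $(\gf^{10})^*$.

\begin{proposition}\label{ODE}
For adapted metrics, \eqref{flow} is equivalent to the system
\begin{align}
x_\beta'&=\Psi_\beta(x):=r_\beta x_\beta^2+\frac12\sum_{\alpha+\gamma=\beta}N_{\alpha,\gamma}^2D_{\alpha\gamma}-\sum_\gamma N_{\beta,\gamma}^2D_{\beta\gamma},\label{base}\\
P'&=\sum_\alpha x_\alpha^2\,u_\alpha\otimes\ov u_\alpha.\label{fibre}
\end{align}
Moreover $r_\beta>0$, and the Chern scalar curvature is $s:=\tr_hS=\sum_\alpha r_\alpha x_\alpha$.
\end{proposition}

\begin{proof}
The tensors $S$ and $Q$ are $\Ad(K)$-invariant, so it suffices to evaluate them on $w\in\gf^{10}$ and on each $E_\beta$. Lemmas \ref{Lambda} and \ref{Tor} give
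\[
S(w,\ov w)=\sum_\alpha x_\alpha^2|h(w,\ov u_\alpha)|^2,\qquad Q(w,\ov w)=0,
\]
which is \eqref{fibre}. They also give
\begin{align*}
S(E_\beta,\ov E_\beta)={}&h_\beta\sum_\alpha(\alpha,\beta)x_\alpha+h_\beta^2\sum_\gamma N_{\beta,\gamma}^2x_\gamma x_{\beta+\gamma}-\sum_{\alpha+\gamma=\beta}N_{\alpha,\gamma}^2x_\alpha h_\gamma-x_\beta|u_\beta|^2,\\
Q(E_\beta,\ov E_\beta)={}&\frac12\sum_{\alpha+\gamma=\beta}N_{\alpha,\gamma}^2x_\alpha x_\gamma\delta_{\alpha\gamma}^2+x_\beta|u_\beta|^2 .
\end{align*}
The terms containing $u_\beta$ cancel in $x_\beta'=x_\beta^2(S+Q)(E_\beta,\ov E_\beta)$. Expanding $\delta_{\alpha\gamma}^2$ and using the symmetry in $\alpha,\gamma$, we obtain
\begin{equation}\label{step}
\begin{split}
x_\beta'={}&x_\beta\sum_\alpha(\alpha,\beta)x_\alpha+\sum_\gamma N_{\beta,\gamma}^2x_\gamma x_{\beta+\gamma}\\
&+\sum_{\alpha+\gamma=\beta}N_{\alpha,\gamma}^2\Big(x_\beta^2-x_\beta(x_\alpha+x_\gamma)+\frac12x_\alpha x_\gamma\Big).
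\end{split}
\end{equation}
If $\beta-\alpha$ is a root, then it lies in $R_\gk$, in $\Rp$ or in $-\Rp$. Separating these cases in the last identity of \eqref{N}, we find
\begin{equation}\label{split}
\sum_\alpha(\alpha,\beta)x_\alpha=c_\beta x_\beta+\sum_{\alpha+\gamma=\beta}N_{\alpha,\gamma}^2x_\alpha+\sum_\gamma N_{\beta,\gamma}^2(x_{\beta+\gamma}-x_\gamma).
\end{equation}
For $x\equiv1$ this reads
\begin{equation}\label{r}
r_\beta=c_\beta+\sum_{\alpha+\gamma=\beta}N_{\alpha,\gamma}^2>0 .
\end{equation}
Substituting \eqref{split} and \eqref{r} in \eqref{step} gives \eqref{base}. Finally, the trace of $\Omega(E_\alpha,\ov E_\alpha)$ on $\gm^{10}$ equals that of $\ad(H_\alpha)$, which is $r_\alpha$. This gives the formula for $s$.
\end{proof}

Two identities will replace the explicit solution that is available in the symmetric case.

\begin{lemma}\label{ident}
Along a solution of \eqref{base},
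\begin{gather}
\Big(\sum_\beta x_\beta\,\beta\Big)'=\sum_\beta r_\beta x_\beta^2\,\beta,\label{lin}\\
\begin{split}
-\Big(\sum_\beta h_\beta\Big)'=\sum_\beta c_\beta+\sum_{\alpha,\gamma}N_{\alpha,\gamma}^2\Big(&x_\gamma x_{\alpha+\gamma}(h_{\alpha+\gamma}-h_\alpha)^2\\
&+x_{\alpha+\gamma}h_\alpha+\frac12x_\alpha x_\gamma\delta_{\alpha\gamma}^2\Big).
\end{split}\label{diss}
\end{gather}
\end{lemma}

\begin{proof}
An unordered pair $\{\alpha,\gamma\}$ contributes $N_{\alpha,\gamma}^2D_{\alpha\gamma}$ to $x_{\alpha+\gamma}'$, and the opposite quantity to each of $x_\alpha'$ and $x_\gamma'$. These contributions cancel in \eqref{lin}.

Now put $a=h_\alpha$, $b=h_{\alpha+\gamma}$, $c=h_\gamma$. By \eqref{base} and \eqref{r}, the quantity $\sum_\beta(-h_\beta'-c_\beta)$ is the sum over unordered pairs of $N_{\alpha,\gamma}^2\big(2+D_{\alpha\gamma}(b^2-a^2-c^2)\big)$. Since $D_{\alpha\gamma}=(b-a-c)/abc$, formula \eqref{diss} follows from the polynomial identity
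\[
2abc+(b-a-c)(b^2-a^2-c^2)=a(b-a)^2+c(b-c)^2+ac(a+c)+b(a+c-b)^2 .\qedhere
\]
\end{proof}

\section{The analysis of the flow and static metrics}

We begin with a statement that requires no symmetry of the metric. Each $X\in\gg^c$ induces a holomorphic vector field $X^\sharp$ on $M$, with $X^\sharp(o)=X^{10}$ and $[X^\sharp,Y^\sharp]=-[X,Y]^\sharp$. We give $\gg^c$ the Hermitian product $-\kappa(X,\ov Y)$. For a metric $h$ and a point $p\in M$, let $\lambda_1\geq\dots\geq\lambda_m$ be the non-zero eigenvalues of the form $X\mapsto|X^\sharp(p)|_h^2$ on $\gg^c$.

\begin{proposition}\label{any}
For every initial Hermitian metric on $M$ we have $T<\infty$, and each function $\max_M(\lambda_1+\dots+\lambda_j)$ is non-increasing in $t$. If the metric is $G$-invariant, then every $\lambda_j$ converges as $t\to T$.
\end{proposition}

\begin{proof}
Let $\Delta=h^{i\bar j}\partial_i\partial_{\bar j}$. The Bochner formula $\Delta|X^\sharp|^2=|\nabla X^\sharp|^2-S(X^\sharp,\ov{X^\sharp})$ and \eqref{flow} give
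\begin{equation}\label{Boch}
(\partial_t-\Delta)|X^\sharp|^2=-|\nabla X^\sharp|^2-Q(X^\sharp,\ov{X^\sharp})\leq0 .
\end{equation}
By the maximum principle, $\max_M\sum_{i\leq j}|X_i^\sharp|^2$ is non-increasing for every orthonormal family $X_1,\dots,X_j$. The supremum over such families is $\max_M(\lambda_1+\dots+\lambda_j)$. For an invariant metric the $\lambda_j$ are constant on $M$, so they converge.

Fix $\alpha\in\Rp$. It cannot vanish on $(\ga\cap\gl)^c\oplus\gf^{01}$, since it would then vanish on the conjugate space too, and hence on $\ga^c$. Choose a unit vector $X$ in this space with $\alpha(X)\neq0$. Then $X^\sharp(o)=0$, so at $o$ we have $\nabla_{E_\alpha}X^\sharp=[E_\alpha^\sharp,X^\sharp]=\alpha(X)E_\alpha$. Thus $|\nabla X^\sharp|^2(o)\geq|\alpha(X)|^2$, whatever the metric. The vector $\Ad(g)X$ has the same property at $g\cdot o$. Summing \eqref{Boch} over an orthonormal basis $\{X_i\}$ of $\gg^c$, we obtain
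\[
(\partial_t-\Delta)\sum_i|X_i^\sharp|^2\leq-|\alpha(X)|^2
\]
on all of $M$. The function $\sum_i|X_i^\sharp|^2$ is positive, so $T<\infty$ by the maximum principle.
\end{proof}

From now on $h(t)$ is adapted. The system \eqref{base} does not involve $h^F$, and it is the $\HCF$ on $N$, as one sees by taking $L=K$. As in \cite{PP}, the equation on the fibre integrates to
\begin{equation}\label{P}
P(t)=P(0)+\sum_\alpha a_\alpha(t)\,u_\alpha\otimes\ov u_\alpha,\qquad a_\alpha(t):=\int_0^tx_\alpha^2 .
\end{equation}
This form is positive definite as long as $x(t)$ exists, so the flows on $M$ and on $N$ have the same maximal time $T$. Applying \eqref{P} to the covector $h(\cdot,\ov u_\alpha)$ gives $|u_\alpha|^2\geq a_\alpha|u_\alpha|^4$, that is,
\begin{equation}\label{u}
|u_\alpha|^2\leq1/a_\alpha(t).
\end{equation}

By \eqref{diss}, the $x_\beta$ are bounded below by a positive constant. By \eqref{lin} and the linearity of $r_\beta$ we have $s'=\sum r_\beta^2x_\beta^2$; compare the monotonicity of the scalar curvature in \cite{U3}. Hence $s^2/n\leq s'\leq s^2$. If $s$ were bounded, $x(t)$ would stay in a compact subset of the open orthant and the solution would extend past $T$. So $s\to\infty$, and integrating from $t$ to $T$ gives
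\begin{equation}\label{scal}
\frac1{T-t}\leq s(t)\leq\frac n{T-t}.
\end{equation}

Each $h_\beta(t)$ is one of the eigenvalues $\lambda_j(t)$. By Proposition \ref{any}, its set of limit values as $t\to T$ is finite. This set is also connected, so $h_\beta(t)$ has a limit $\hat h_\beta\geq0$. The form $h^F(t)$ is non-increasing by \eqref{P}. Therefore $h(t)$ converges to a positive semidefinite form $\hat h=(\hat h^N,\hat h^F)$, and
\begin{equation}\label{lower}
h(t)\geq(1-\varepsilon_t)\,\hat h\qquad\text{with }\varepsilon_t\to0 .
\end{equation}

To describe the kernel of $\hat h$, let $k_i(\beta)$ be the coefficient in $\beta$ of the simple root $\alpha_i\in\Pi\setminus\Pi_\gk$, and put $s_i:=\sum_\beta k_i(\beta)x_\beta$. By \eqref{lin},
\begin{equation}\label{si}
0<s_i'=\sum_\beta k_i(\beta)r_\beta x_\beta^2\leq Cs_i^2 .
\end{equation}
Let $I$ be the set of those $\alpha_i$ for which $s_i\to\infty$. It is non-empty because $s\to\infty$. Let $K_I\supsetneq K$ be the connected subgroup whose root system $R_I$ is generated by $\Pi_\gk\cup I$. Then $N\to G/K_I$ is a holomorphic fibration of flag manifolds. Finally, let $\hat K$ be the closed subgroup generated by $L$ and $\exp(\ker\hat h)$.

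\begin{proposition}\label{kernel}
The Lie algebra generated by $\gk$ and $\ker\hat h^N$ is $\gk_I$, and $[K_I,K_I]\subseteq\hat K\subseteq K_I$. Moreover
\begin{equation}\label{kerF}
(\ker\hat h^F)^{10}=\Span\Big\{u_\alpha:\ \int_0^Tx_\alpha^2=\infty\Big\}.
\end{equation}
\end{proposition}

Call $\theta\in\Rp$ \emph{fast} if $\int_0^Tx_\theta=\infty$, and let $w_\theta$ denote the reflection in $\theta$.

\begin{lemma}\label{fast}
If $\theta$ is fast, $\alpha\in\Rp$ and $w_\theta\alpha$ is negative, then $\hat h_\alpha=0$.
\end{lemma}

\begin{proof}
Since $x_\theta$ is unbounded, $\hat h_\theta=0$. All terms on the right of \eqref{diss} are non-negative, hence integrable on $[0,T)$. As the $x_\beta$ are bounded below, this has two consequences:
\begin{itemize}
\item[(1)] if $\beta,\beta+\theta\in\Rp$, then $\int x_\theta(h_{\beta+\theta}-h_\beta)^2<\infty$, so $\hat h_{\beta+\theta}=\hat h_\beta$;
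\item[(2)] if $\beta,\theta-\beta\in\Rp$, then $\int x_\theta h_\beta<\infty$, so $\hat h_\beta=0$.
\end{itemize}
Let $\alpha\neq\theta$. The string $\alpha,\alpha-\theta,\dots,w_\theta\alpha$ consists of roots, and it starts inside $\Rp$ and ends outside. Let $\beta$ be its last element before it first leaves $\Rp$. By (1), $\hat h_\alpha=\hat h_\beta$. If $\beta-\theta\in R_\gk$, then $\hat h_\beta=\hat h_\theta=0$. Otherwise $\theta-\beta\in\Rp$, and $\hat h_\beta=0$ by (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
Put $Z=\{\beta:\hat h_\beta=0\}$. If $k_i(\beta)>0$ for some $\alpha_i\notin I$, then $x_\beta\leq s_i$ is bounded. Hence $Z\subseteq R_I$, and $\hat K\subseteq K_I$.

Consider the subalgebra generated by $\gl^c$ and the spaces $\gg_{\pm\beta}$ with $\beta\in Z$. It is normalized by $\ga$. Its set of roots $R'$ is closed and symmetric, so it is stable under the reflections in its own elements. We have $R_\gk\cup Z\subseteq R'\subseteq R_I$, and the first two assertions follow once we show that $I\subseteq R'$.

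Let $\alpha_i\in I$. By \eqref{si}, $s_i\geq1/(C(T-t))$, so there is a fast root $\theta$ with $k_i(\theta)>0$. Write $w_\theta=w_{\gamma_1}\cdots w_{\gamma_l}$ as a reduced word, with $\gamma_j\in\Pi$. The positive roots made negative by $w_\theta=w_\theta^{-1}$ are
\[
\gamma_1,\quad w_{\gamma_1}\gamma_2,\quad\dots,\quad w_{\gamma_1}\cdots w_{\gamma_{l-1}}\gamma_l .
\]
By Lemma \ref{fast} they all lie in $R_\gk\cup Z\subseteq R'$. By induction on $j$, every $\gamma_j$ then lies in $R'$. Now $2\theta=\theta-w_\theta\theta$ is a linear combination of the $\gamma_j$, so $\alpha_i$ is one of them. Thus $\alpha_i\in R'$.

Let $W$ be the right-hand side of \eqref{kerF}. It lies in the kernel by \eqref{u}. If $w\in\gf^{10}\setminus W$, choose a covector $\xi$ with $\xi(W)=0$ and $\xi(w)=1$. Then $P(\xi,\ov\xi)$ is bounded by \eqref{P}, so $|w|^2\geq1/P(\xi,\ov\xi)$ stays away from zero.
\end{proof}

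Next we show that \eqref{scal} is the blow-up rate of the full curvature.

\begin{proposition}\label{typeI}
There is a constant $C$ such that $|\Omega|+|\tau|^2\leq C/(T-t)$ on $[0,T)$.
\end{proposition}

\begin{proof}
Let $j$ run over the triples $\{\alpha,\gamma,\alpha+\gamma\}\subseteq\Rp$ with one marked element. Denote the marked element by $c=c(j)$ and the other two by $a,b$, and put
\[
p_j:=N_{\alpha,\gamma}^2\,\frac{x_ax_b}{x_c},\qquad q_c:=\sum_{c(j)=c}p_j,\qquad U:=\sum_jp_j .
\]
Equation \eqref{base} gives
\begin{equation}\label{log}
(\log x_c)'=q_c+O(s),\qquad(\log p_j)'=q_a+q_b-q_c+O(s).
\end{equation}

\emph{Step 1: $(T-t)U$ is bounded.} Suppose not. Then there are times $t_k\to T$ such that $(T-t_k)U(t_k)\to\infty$ and $(T-t)U(t)\leq(T-t_k)U(t_k)$ for $t\leq t_k$. Put $U_k=U(t_k)$. The functions $\sigma\mapsto p_j(t_k+\sigma/U_k)/U_k$ are bounded by $1$ on $[-t_kU_k,0]$. By \eqref{scal}, $s/U_k\to0$ uniformly on $[0,t_k]$. By \eqref{log}, a subsequence therefore converges locally uniformly on $(-\infty,0]$ to a solution of
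\[
\bar p_j'=\bar p_j(\bar q_a+\bar q_b-\bar q_c),\qquad\bar q_c=\sum_{c(j)=c}\bar p_j,\qquad\sum_j\bar p_j(0)=1 .
\]
Each $\bar p_j$ is either identically zero or everywhere positive. If it is positive, then $x_a/x_c\geq p_j/(Cs)\to\infty$ along $t_k$, and likewise $x_b/x_c\to\infty$.

Among the roots $c$ with $\bar q_c>0$, choose one for which $x_c(t_k)$ is largest for infinitely many $k$. Then $\bar q_a=\bar q_b=0$ for every $j$ with $c(j)=c$ and $\bar p_j>0$. Hence $\bar q_c'=-\bar q_c^{\,2}$. This equation has no positive solution on $(-\infty,0]$, a contradiction.

\emph{Step 2: $(T-t)x_\alpha^2|u_\alpha|^2$ is bounded.} By Step 1, \eqref{scal} and \eqref{log}, we have $(\log x_\alpha)'\leq C/(T-t)$. For $t\geq T/2$ this gives $x_\alpha\geq2^{-C}x_\alpha(t)$ on $[2t-T,t]$. So $a_\alpha(t)\geq4^{-C}(T-t)x_\alpha(t)^2$, and the claim follows from \eqref{u}.

\emph{Step 3.} Put $V=s+U+\sum x_\alpha^2|u_\alpha|^2$, so that $V\leq C/(T-t)$, and let $e_\alpha=x_\alpha^{1/2}E_\alpha$. Lemmas \ref{Lambda} and \ref{Tor} give
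\[
|\Lambda(e_\alpha)|^2+|\Lambda(\ov e_\alpha)|^2+|\tau|^2\leq CV .
\]
The curvature has type $(1,1)$ and $\Omega(\gf,\cdot)=0$, so it remains to bound the two terms of \eqref{KN} that contain $[e_\alpha,\ov e_\gamma]$. If $[E_\alpha,\ov E_\gamma]\in\gk^c$ is non-zero, then $x_\alpha=x_\gamma$ and these terms add up to $-x_\alpha\ad[E_\alpha,\ov E_\gamma]$. The norm of this operator is at most $Cs$, because $\ad(\gk^c)$ kills $\gf$ and preserves each eigenspace of $h^N$ relative to $\kappa$. If instead $\alpha-\gamma=\pm\epsilon$ with $\epsilon\in\Rp$, then $[e_\alpha,\ov e_\gamma]$ is a multiple of $e_\epsilon$ or $\ov e_\epsilon$, with coefficient at most $U^{1/2}$ in absolute value. In both cases $|\Omega(e_\alpha,\ov e_\gamma)|\leq CV$.
\end{proof}

\subsection{Static metrics}
By Proposition \ref{ODE}, an adapted metric is static with constant $\lambda$ if and only if
\begin{equation}\label{static}
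\Psi(x)=\lambda x,\qquad\lambda P=\sum_\alpha x_\alpha^2\,u_\alpha\otimes\ov u_\alpha .
\end{equation}
The first equation says that $h^N$ is static, and it forces $\lambda s=\sum r_\beta^2x_\beta^2>0$. Since $\gg$ is semisimple, the $H_\alpha$ with $\alpha\in\Rp$ span $\ga^c$ modulo $(\ga\cap\gl)^c$, so the $u_\alpha$ span $\gf^{10}$. The second equation therefore defines a positive definite $P$. Thus every invariant static metric on $N$ has exactly one adapted static lift to $M$.

The first equation always has the following two solutions. For the K\"ahler--Einstein metric $h_\beta=r_\beta$, all the $D_{\alpha\gamma}$ vanish and $\Psi(x)=x$. The normal metric $x\equiv1$ is static by \cite{U2}. To check this directly, expand $\kappa(E_\beta,E_{-\beta})=1$ as a trace in the root basis:
\[
2c_\beta+\sum_{\alpha+\gamma=\beta}N_{\alpha,\gamma}^2+2\sum_\gamma N_{\beta,\gamma}^2=1 .
\]
By \eqref{r}, this says that $\Psi_\beta(1,\dots,1)=1/2$.

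If $\alpha+\gamma$ is a root for some $\alpha,\gamma\in\Rp$, these two solutions are not proportional, because $r_{\alpha+\gamma}=r_\alpha+r_\gamma$. If there is no such pair, which means that $(G,K)$ is a Hermitian symmetric pair, then $\Psi_\beta(x)=r_\beta x_\beta^2$ and the positive solution is unique up to scale.

Suppose now that some rescaling of $h^N(t)$ converges to a metric, so that $x/s$ has a positive limit. Then $s'/s^2$ tends to a positive constant, and hence $(T-t)x$ tends to a positive vector $z$. L'H\^opital's rule, applied to \eqref{base} and \eqref{fibre}, gives
\[
(T-t)x\to\Psi(z),\qquad(T-t)P\to\sum_\alpha z_\alpha^2\,u_\alpha\otimes\ov u_\alpha .
\]
So $\Psi(z)=z$, and $h(t)/(T-t)$ converges to a solution of \eqref{static} with $\lambda=1$.

We have proved the following.

\begin{theorem}\label{Main}
Let $M=G/L$ be any C-space, with Tits fibration $M\to N=G/K$ and $n=\dim_{\mathbb C}N$. Every solution of the $\HCF$ on $M$ has a finite maximal time $T$. For adapted metrics $h(t)=(h^N(t),h^F(t))$ the following hold.
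\begin{itemize}
\item[i)] The metric $h^N(t)$ solves the $\HCF$ on $N$, with the same maximal time, and it determines $h^F(t)$ through \eqref{P}. The singularity is of Type I:
\[
\frac1{T-t}\leq s\leq\frac n{T-t},\qquad|\Omega|+|\tau|^2\leq\frac C{T-t}.
\]
\item[ii)] As $t\to T$, the metric converges to a positive semidefinite form $\hat h$. The kernel of $\hat h^N$ generates under Lie brackets the vertical distribution of a holomorphic fibration $N\to G/K_I$, with $K\subsetneq K_I$. The kernel of $\hat h^F$ is given by \eqref{kerF}.
\item[iii)] The map $h\mapsto h^N$ is a bijection between the adapted static metrics on $M$ and the invariant static metrics on $N$. Such metrics always exist, and they are unique up to homothety if and only if $(G,K)$ is a Hermitian symmetric pair. A rescaling of $h(t)$ converges to a metric if and only if a rescaling of $h^N(t)$ does, and in that case $h(t)/(T-t)$ converges to a static metric.
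\end{itemize}
\end{theorem}

We now identify the limit of the metric spaces $(M,d_t)$, where $d_t$ is the distance of $h(t)$. Extend $h(t)$ and $\hat h$ to $\gg$ by zero on $\gl$. The image $\mathcal E$ of $\{X\in\gg:\hat h(X,X)\leq1\}$ in $\gg/\hat\gk$ is a compact ellipsoid, since $\hat\gk$ contains $\gl\oplus\ker\hat h$. Let $\Phi$ be the norm on $\gg/\hat\gk$ whose unit ball is the convex hull of $\Ad(\hat K)\mathcal E$. It defines an invariant Finsler metric on $G/\hat K$, not necessarily smooth, whose distance we denote by $\bar d$. Limits of degenerating invariant metrics are studied in \cite{GMPSS,PSS}, and an invariant Finsler norm already appears as such a limit in \cite{PSS}. We give a direct proof based on the one-sided bound \eqref{lower}.

\begin{theorem}\label{GH}
For every adapted solution, $(M,d_t)$ converges to $(G/\hat K,\bar d)$ in the Gromov--Hausdorff sense as $t\to T$. The limit is a torus bundle over $G/K_I$, possibly with fibre a point. It is a point if and only if $K_I=G$.
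\end{theorem}

\begin{proof}
The last two assertions follow from $[K_I,K_I]\subseteq\hat K\subseteq K_I$. Let $\pi:M\to G/\hat K$ be the projection, and put $\ell_t(g)=d_t(o,g\cdot o)$ and $\bar\ell(g)=\bar d(\pi(o),\pi(g\cdot o))$. By homogeneity it suffices to show that $\ell_t\to\bar\ell$ uniformly on $G$. Since $h(t)\leq-C\kappa$, the functions $\ell_t$ are uniformly Lipschitz, so pointwise convergence is enough.

By \eqref{lower} we have $h(t)\geq(1-\varepsilon_t)\Phi^2$ on $\gg$. Projecting curves, we get $\liminf\ell_t\geq\bar\ell$.

Put $\ell=\limsup\ell_t$. This function is continuous, and it satisfies
\[
\ell(gg')\leq\ell(g)+\ell(g'),\qquad\ell(g^{-1})=\ell(g),\qquad\ell(\exp X)\leq\hat h(X,X)^{1/2}.
\]
Its zero set is therefore a closed subgroup containing $L$ and $\exp(\ker\hat h)$, and hence $\hat K$. So $\ell$ is invariant under left and right multiplication by $\hat K$. By the definition of $\Phi$, every $X\in\gg$ can be written as a finite sum
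\[
X=Y+\sum_i\Ad(g_i)X_i,\qquad Y\in\hat\gk,\quad g_i\in\hat K,\quad\sum_i\hat h(X_i,X_i)^{1/2}\leq\Phi(X).
\]
The Lie product formula
\[
\exp X=\lim_{k\to\infty}\Big(\exp(Y/k)\prod_ig_i\exp(X_i/k)g_i^{-1}\Big)^k
\]
then gives $\ell(\exp X)\leq\Phi(X)$. Subdividing a piecewise $C^1$ curve $\gamma$ from $e$ to $g$ in $G$, we obtain $\ell(g)\leq\int\Phi(\gamma^{-1}\gamma')$. Every such curve in $G/\hat K$ lifts to $G$, so $\ell\leq\bar\ell$.
\end{proof}

\begin{remark}
Suppose that $(G,K)$ is Hermitian symmetric. Then $h_\beta'=-1/2$, and $K_I$ is the product of $K$ with the simple factors of $G$ that collapse. These factors act trivially on $\gg/\hat\gk$, so $\mathcal E$ is $\Ad(\hat K)$-invariant and $\Phi$ is Euclidean. We thus recover the Riemannian limit of \cite{PP}, without assuming that the leaves of $\ker\hat h$ are closed. By Remark \ref{Schur}, this covers all invariant metrics also when $N$ has quadric factors of dimension at least three.
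\end{remark}

\subsection{Examples}
We show that the differences between Theorems \ref{Main}, \ref{GH} and their counterparts in \cite{PP} are unavoidable. Let $M$ be any C-space whose base is the full flag manifold of $G=\SU(\nu)$. For instance, $M$ can be the flag manifold itself, or one of $\SU(3)$, $\SU(4)/\U(1)$ and $\SU(5)$.

\begin{proposition}\label{ex}
Each of the following holds for a non-empty open set of adapted initial metrics.
\begin{itemize}
\item[a)] For $\nu=3$: $h^N(t)\to0$, but no rescaling of $h(t)$ converges to a metric.
\item[b)] For $\nu=4$: the distribution $\ker\hat h$ is not integrable, and $M$ collapses to a point although $\hat h\neq0$.
\item[c)] For $\nu=5$: the norm $\Phi$ of the Gromov--Hausdorff limit is not Euclidean.
\end{itemize}
\end{proposition}

\begin{proof}
Write $x_{ij}$ for the variable of the root $\epsilon_i-\epsilon_j$, $i<j$. After multiplying time by a constant, \eqref{base} becomes
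\[
x_{ij}'=2(j-i)x_{ij}^2+\sum_{i<k<j}D_{ikj}-\sum_{k>j}D_{ijk}-\sum_{k<i}D_{kij},
\]
where $D_{ijk}=x_{ij}x_{jk}-x_{ik}(x_{ij}+x_{jk})$. Take $p=3$ in cases a) and c), and $p=4$ in case b). Let $\theta=\epsilon_1-\epsilon_p$ and $z=x_{1p}$, and let $y$ be the sum of all the other variables.

The variable $z$ enters $y'$ only through $D_{1kp}$ and $D_{1pk}$. The former contributes $2z(x_{1k}+x_{kp})$, and the contributions of the latter cancel. Hence
\[
y'\leq2zy+Cy^2,\qquad|z'-2(p-1)z^2|\leq C(zy+y^2).
\]
Put $a=2/3$ if $p=3$ and $a=2/5$ if $p=4$, so that $2(p-1)a>2$. There is $\eta>0$ such that, whenever $y\leq\eta z$,
\[
z^2\leq z'\leq Cz^2,\qquad(\log y)'\leq a(\log z)'.
\]
The system is invariant under scaling, so we may normalize $z(0)=1$. Assume $y(0)<\varepsilon<\eta$. Then $y\leq\varepsilon z^a\leq\varepsilon z$ for all $t$. It follows that $T\leq1$ and $z\to\infty$, and $\theta$ is fast because $z'\leq Cz^2$. Using $dt\leq z^{-2}dz$, we also find
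\begin{equation}\label{int}
\int_0^Ty\leq3\varepsilon,\qquad\text{and}\qquad\int_0^Ty^2\leq5\varepsilon^2\ \text{ if }p=4 .
\end{equation}

a) The reflection $w_\theta$ makes all three positive roots negative, so $\hat h^N=0$ by Lemma \ref{fast}. On the other hand, $y/z\to0$.

b) By Lemma \ref{fast}, $\hat h_\beta=0$ for every $\beta\neq\epsilon_2-\epsilon_3$. The equation for $x_{23}$ does not contain $z$, so $|x_{23}'|\leq Cy^2$, and $x_{23}$ is bounded by \eqref{int}. Thus the complexified kernel contains $\gg_{\epsilon_2-\epsilon_1}$ and $\gg_{\epsilon_1-\epsilon_3}$ but not their bracket, and it is not integrable. Since $z\to\infty$, we have $K_I=G$.

c) The sums $s_3=\sum_{i\leq3<j}x_{ij}$ and $s_4=\sum_{i\leq4}x_{i5}$ start below $\varepsilon$ and satisfy $s_i'\leq8s_i^2$. For small $\varepsilon$ they stay below $2\varepsilon$, and they vary by $O(\varepsilon^2)$. Hence $K_I=\mathrm S(\U(3)\times\U(2))$, and the six variables in $s_3$ have finite limits $\hat x_{ij}$.

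Every monomial in the equation for $x_{24}$ is free of $z$ and contains one of these six variables. So $|x_{24}'|\leq C\varepsilon y$, and $x_{24}$ varies by $O(\varepsilon^2)$ by \eqref{int}. Impose the further open conditions $x_{24}(0)>\varepsilon/2$ and $s_3(0)-x_{24}(0)<\varepsilon/4$. For small $\varepsilon$, the limit $\hat x_{24}$ is then strictly larger than the other five limits.

Identify the covectors on $\gg/\hat\gk$ that annihilate $\gk_I$ with complex matrices $\xi=(\xi_{ij})_{i\leq3<j}$. Up to a fixed positive factor, the dual norm of $\Phi$ on this subspace is given by
\[
\Phi^*(\xi)^2=\max_{g\in\hat K}\sum_{i\leq3<j}\hat x_{ij}\,|(g\cdot\xi)_{ij}|^2 .
\]
Here $\hat K$ contains $\SU(3)\times\SU(2)$ and acts by left and right multiplication by unitary matrices. Therefore the function $\hat x_{24}\sum|\xi_{ij}|^2-\Phi^*(\xi)^2$ is non-negative, and it vanishes exactly on the matrices of rank at most one. The zero set of a non-negative quadratic form is a linear subspace, so this function is not a quadratic form. Hence $\Phi$ is not Euclidean.
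\end{proof}

\begin{remark}
We do not know whether $h(t)$ itself converges for every invariant metric that is not adapted. For adapted metrics, we have not determined whether the blow-up limits are always solitons, or whether the static metrics are finite in number up to scale.
\end{remark}

\begin{thebibliography}{GMPSS}

\bibitem[B]{B} C.~B\"ohm. \emph{On the long time behavior of homogeneous Ricci flows}. Comment. Math. Helv. \textbf{90} (2015), 543--571.

\bibitem[GMPSS]{GMPSS} L.~Grama, R.M.~Martins, M.~Patr\~ao, L.~Seco, L.D.~Speran\c ca. \emph{The projected homogeneous Ricci flow and three-isotropy-summands flag manifolds}. arXiv:2004.01511.

\bibitem[H]{H} S.~Helgason. Differential Geometry, Lie Groups, and Symmetric Spaces. Academic Press, 1978.

\bibitem[KN]{KN} S.~Kobayashi, K.~Nomizu. Foundations of Differential Geometry, Vol.~II. Interscience, 1969.

\bibitem[La]{La} J.~Lauret. \emph{Compact homogeneous complex manifolds}. arXiv:2608.30747.

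\bibitem[PP]{PP} F.~Panelli, F.~Podest\`a. \emph{Hermitian Curvature Flow on compact homogeneous spaces}. arXiv:1903.10273.

\bibitem[PSS]{PSS} M.~Patr\~ao, L.~Seco, L.D.~Speran\c ca. \emph{On the embeddability of the homogeneous Ricci flow and its collapses}. arXiv:2107.11612.

\bibitem[S]{S} J.~Stanfield. \emph{Positive Hermitian Curvature Flow on special linear groups and perfect solitons}. arXiv:2112.09344.

\bibitem[ST]{ST} J.~Streets, G.~Tian. \emph{Hermitian curvature flow}. J. Eur. Math. Soc. \textbf{13} (2011), 601--634.

\bibitem[U1]{U} Y.~Ustinovskiy. \emph{The Hermitian curvature flow on manifolds with non-negative Griffiths curvature}. Amer. J. Math. \textbf{141} (2019), 1751--1775.

\bibitem[U2]{U2} Y.~Ustinovskiy. \emph{Hermitian curvature flow on complex homogeneous manifolds}. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21} (2020), 1553--1572.

\bibitem[U3]{U3} Y.~Ustinovskiy. \emph{Lie-algebraic curvature conditions preserved by the Hermitian curvature flow}. arXiv:1710.06035.

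\bibitem[W]{W} H.C.~Wang. \emph{Closed manifolds with homogeneous complex structure}. Amer. J. Math. \textbf{76} (1954), 1--32.

\end{thebibliography}
\end{document}
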